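\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\js}{\langle s\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short construction of spiral vortex sheets]
{A short construction of algebraic spiral vortex sheets for the 2-D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao, Wei and Zhang proved that $m$ symmetric half-lines carrying a power-law vorticity roll up into self-similar algebraic spirals when $m$ is large. We give a short proof of their theorem for the full range of exponents, including the fact that the spirals are weak solutions of the Euler equations. The unknowns are the angular modes of the velocity seen by a single particle. Each mode solves a first order linear ODE, and the construction rests on one comparison with an explicit approximate solution of that ODE.
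\end{abstract}

\maketitle

\section{Introduction}

A planar ideal fluid with velocity $u$ and pressure $P$ is governed by the Euler equations
\begin{equation}\label{Euler}
\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad (t,x)\in(0,+\infty)\times\R^2.
\end{equation}
The vorticity $\omega=\operatorname{curl}u$ determines $u$ through the Biot-Savart kernel $K_2(x)=x^\perp/(2\pi|x|^2)$. One speaks of a vortex sheet when $\omega$ is a measure carried by curves. Such curves move according to the equation of Birkhoff \cite{Birkhoff} and Rott \cite{Rott}. Delort's theorem \cite{Delort} gives weak solutions for sheets of one sign, but does not describe their shape.

The end of a sheet is expected to roll up into an algebraic spiral $r\sim\theta^{-\mu}$, as in Kaden's model \cite{Kaden} and Pullin's computations \cite{Pullin}. Elling discussed sheets with many symmetric branches in the lectures \cite{E0}, and constructed spiral flows with locally integrable vorticity and high symmetry in \cite{E1,E2}. The symmetry assumption was weakened in \cite{SWZ1} and, for $\mu>1$, removed in \cite{Choi1}. These two papers also reach measure data by approximation, without identifying the limit as a sheet. See \cite{Choi2,HQSZ} for self-similar flows from large homogeneous data of higher regularity, and \cite{CKO} for logarithmic spiral sheets.

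Algebraic spiral solutions of the Birkhoff-Rott equation were constructed by Shao, Wei and Zhang \cite{SWZ}. Theirs is the only earlier proof known to us, and our purpose is to give a simpler one.

\subsection{Main results}
Put $\xi_m:=\e^{2\pi\ii/m}$. Consider $m$ sheets $\xi_m^kZ_m(t,\cdot)$, parametrized by the circulation $\Gamma<0$. The problem is
\begin{align}
\partial_tZ_m^*(t,\Gamma)&=\frac1{2m\pi\ii}\pv\int_{-\infty}^0\sum_{k=0}^{m-1}\frac{\mathrm d\Gamma'}{Z_m(t,\Gamma)-\xi_m^kZ_m(t,\Gamma')},\qquad t>0,\label{BR}\\
Z_m(0,\Gamma)&=\Big(-\frac{2\mu-1}{\mu}\Gamma\Big)^{\frac\mu{2\mu-1}},\label{data}
\end{align}
where $^*$ is complex conjugation. We always sum over $k$ before integrating, since for $\mu\ge1$ the integral over a single branch diverges at infinity. The following are Theorems 1.1 and 1.2 of \cite{SWZ}.

\begin{theorem}\label{thm1}
For every $\mu>1/2$ there is an integer $m_*$ such that, for each integer $m>m_*$, the problem \eqref{BR}--\eqref{data} has a solution of the form
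\[
Z_m(t,\Gamma)=t^\mu z_m(t^{1-2\mu}\Gamma),\qquad z_m(\gamma)=r_m(\gamma)\e^{\ii\theta_m(\gamma)}.
\]
Here $r_m$ and $\theta_m$ are strictly monotone $C^1$ bijections from $(-\infty,0)$ onto $\R_+$. The functions $\theta^\mu(r_m\circ\theta_m^{-1})$ and $\theta^{\mu+1}(r_m\circ\theta_m^{-1})'$ are bounded on $\R_+$, and for some $\widetilde\beta_m>0$,
\begin{equation}\label{center}
\lim_{\theta\to+\infty}\theta^\mu(r_m\circ\theta_m^{-1})(\theta)=\widetilde\beta_m,\qquad
\lim_{\theta\to+\infty}\theta^{\mu+1}(r_m\circ\theta_m^{-1})'(\theta)=-\mu\widetilde\beta_m.
\end{equation}
\end{theorem}

Let $S_m(t):=\{\xi_m^kZ_m(t,\Gamma):0\le k<m,\ \Gamma<0\}$. For $t\ge0$, $x\notin S_m(t)\cup\{0\}$ and $\psi\in C_c(\R^2)$, set
\begin{align*}
u_m(t,x)&:=\frac1m\int_{-\infty}^0\sum_{k=0}^{m-1}K_2\big(x-\xi_m^kZ_m(t,\Gamma)\big)\dd\Gamma,\\
\langle\omega_m(t),\psi\rangle&:=\frac1m\int_{-\infty}^0\sum_{k=0}^{m-1}\psi\big(\xi_m^kZ_m(t,\Gamma)\big)\dd\Gamma.
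\end{align*}

\begin{theorem}\label{thm2}
For the solution constructed in Theorem \ref{thm1}, $u_m$ is a weak solution of \eqref{Euler}. Its initial vorticity $\omega_m(0)$ is $\frac1m|x|^{1-1/\mu}$ times the length measure on the half-lines $\xi_m^k\R_+$, and $u_m(0)=K_2*\omega_m(0)$. In addition:
\begin{itemize}
\item $u_m\in C([0,+\infty);L^2_{\rm loc})$ and $\omega_m\in C([0,+\infty);H^{-1}_{\rm loc})\cap C_{\rm w}([0,+\infty);\mathcal M)$;
\item $\operatorname{curl}u_m(t)=\omega_m(t)$, and this measure is carried by $S_m(t)$, for every $t\ge0$;
\item $u_m(t,x)=t^{\mu-1}v_m(t^{-\mu}x)$ for $t>0$, where $v_m\in L^2_{\rm loc}(\R^2)$.
\end{itemize}
\end{theorem}

We add two comments.
\begin{enumerate}[1.]
\item The proof gives $\widetilde\beta_m=\big(\frac{\mu}{2\pi(2\mu-1)}\big)^\mu+O(m^{-2})$, in agreement with \cite{SWZ}.
\item Neither theorem asserts uniqueness. The contraction argument of \cite[Theorem 2.1]{SWZ} also yields uniqueness in a small ball of a weighted H\"older space. Our argument uses compactness and does not give this by-product.
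\end{enumerate}

\subsection{Difficulties and key ideas}
The turns of the spiral accumulate at the origin, which makes its Cauchy integral hard to estimate. In \cite{SWZ} the radius and the circulation are sought as functions of the angle. The local part of the equation is inverted by linearization in weighted H\"older algebras, and the remainder is shown to be a contraction.

We keep from \cite[Section 5]{SWZ} the expansion of the kernel in a geometric series, the first order ODE for each term, and the cancellation between the terms of order $n$ and $-n$. The powers of $j$ in \eqref{K} below are those of \cite[Proposition 2.4]{SWZ} with $\alpha=1/2$. The simplification comes from three changes.

First, we follow one particle in time. The local part of the equation is then solved by two explicit integrations, see \eqref{quad}. No operator has to be linearized or inverted.

Second, the unknown is the sequence of terms of the series rather than the curve. The obvious bound for the $j$-th term is of order $1/j$, which just fails to be summable. We compare that term with an explicit function \eqref{B} built from the \emph{first $j$ terms}. The error involves the derivatives of these terms and the values of the later ones, so it is controlled by
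\begin{equation}\label{sums}
\sum_{k\le j}k^{-1/2}\le2j^{1/2},\qquad \sum_{k>j}k^{-3/2}\le2j^{-1/2}.
\end{equation}
Measuring regularity by the speed of approximation is a classical idea of Bernstein. Here it replaces the H\"older algebras, the mollification in \cite[Lemma 5.6]{SWZ}, and the separate treatment of small and large angles. Our bounds define a compact convex set, so no difference estimates are needed either.

Third, in Theorem \ref{thm2} we average the test function over the symmetry group (see \cite{EJ} for other uses of symmetry at the origin). Local square integrability of $u_m$ then suffices to handle the center, and it follows from Parseval's identity. This avoids the pointwise velocity asymptotics of \cite[Proposition 6.1]{SWZ}.

No result of \cite{SWZ} is used. Beyond basic analysis, we rely on the Schauder-Tychonoff theorem and, for Theorem \ref{thm2}, on Plemelj's theorem for a compact arc. Both are stated where they are applied.

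\subsection{Notations and conventions}
\begin{itemize}
\item $\R_+:=(0,+\infty)$, $\js:=1+s$ and $\nu:=2\mu-1>0$. We write $x^\perp:=(-x_2,x_1)$ and $\db:=\frac12(\partial_1+\ii\partial_2)$, and regard $\R^2$ as $\C$.
\item We always assume $m\ge16$. Constants in $\lesssim$ and $\sim$ depend on $\mu$ only. Relations involving derivatives of locally Lipschitz functions hold almost everywhere.
\item $\mathcal M$ is the space of Radon measures on $\R^2$, and $C_{\rm w}$ means continuity after pairing with any element of $C_c(\R^2)$.
\item A divergence-free field $u\in C([0,+\infty);L^2_{\rm loc})$ is a weak solution of \eqref{Euler} if
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^2}\big(u\cdot\partial_t\varphi+(u\otimes u):\nabla\varphi\big)\dd x\dd t+\int_{\R^2}u(0)\cdot\varphi(0)\dd x=0
\end{equation}
for every divergence-free $\varphi\in C_c^\infty([0,+\infty)\times\R^2;\R^2)$.
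\end{itemize}

\section{A road map of the proof}

\subsection{Self-similar formulation}
We drop the index $m$ from $Z_m$. By the partial fraction identity
\begin{equation}\label{pf}
\frac1m\sum_{k=0}^{m-1}\frac{z}{z-\xi_m^kz'}=\frac1{1-(z'/z)^m},
\end{equation}
equation \eqref{BR} for a nonvanishing $Z$ reads
\begin{equation}\label{BR2}
2\pi\ii\,Z\,\partial_tZ^*=\pv\int_{-\infty}^0\frac{\mathrm d\Gamma'}{1-\big(Z(t,\Gamma')/Z(t,\Gamma)\big)^m}.
\end{equation}
Let $a=a(\Gamma)$ be the initial position \eqref{data}, and let $\kappa:=\mu/(2\pi\nu)$. Then
\begin{equation}\label{label}
|\Gamma|=2\pi\kappa a^{2-1/\mu},\qquad |\mathrm d\Gamma|=a^{1-1/\mu}\dd a.
\end{equation}
In a self-similar flow all particles of the sheet follow rescaled copies of one trajectory. Accordingly we set
\begin{equation}\label{ansatz}
Z(t,\Gamma)=a\,\e^{w(s)},\qquad s=\kappa ta^{-1/\mu},\qquad w(0)=0,
\end{equation}
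with $w\in C([0,+\infty);\C)\cap C^1(\R_+;\C)$. This $Z$ satisfies \eqref{data} and $Z(t,\Gamma)=t^\mu Z(1,t^{-\nu}\Gamma)$. Define
\begin{equation}\label{H}
\begin{aligned}
H(s)&:=\mu-sw'(s),\\
\Phi(s,y)&:=\mu y+w(s)-w(s\e^y)=\int_0^yH(s\e^\tau)\dd\tau.
\end{aligned}
\end{equation}
The substitution $\Gamma'=\e^{-\nu y}\Gamma$ changes $(a,s)$ into $(a\e^{-\mu y},s\e^y)$, so $Z(t,\Gamma')/Z(t,\Gamma)=\e^{-\Phi(s,y)}$. After division by $|\Gamma|$, equation \eqref{BR2} becomes
\begin{equation}\label{main}
\ii\,\e^{2\re w(s)}\,w'(s)^*=\nu\pv\int_\R\frac{\e^{-\nu y}\dd y}{1-\e^{-m\Phi(s,y)}},\qquad s>0.
\end{equation}
We shall always have $\re H\ge\mu/2$, so the integrand is $O(1/|y|)$ at $y=0$. The principal value is therefore the same if one removes $(-\varepsilon_1,\varepsilon_2)$ with $\varepsilon_1/\varepsilon_2\to1$. In particular it is invariant under $C^1$ changes of parameter, which justifies the substitution.

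\subsection{Kaden's spiral and its perturbations}
Let $E:\R_+\to\C$ be bounded and continuous, with $\|E\|_{L^1}<1/2$. Put
\begin{equation}\label{quad}
\rho(s):=1+2\int_0^s\im E(\sigma)\dd\sigma,\qquad w(s):=\ii\int_0^s\frac{1+E(\sigma)^*}{\rho(\sigma)}\dd\sigma.
\end{equation}
Then $2\re w'=\rho'/\rho$, and hence
\begin{equation}\label{local}
\e^{2\re w}=\rho,\qquad \ii\,\e^{2\re w}(w')^*=1+E.
\end{equation}
The choice $E=0$ gives $w=\ii s$. Every particle then moves uniformly on a circle, and the sheet is Kaden's spiral. Our task is to find $E$ for which the right side of \eqref{main} equals $1+E$.

\subsection{The existence result for the trajectory}
Let $\cK$ be the set of sequences $q=(q_j)_{j\ge1}$ of locally Lipschitz functions $\R_+\to\C$ such that
\begin{equation}\label{K}
|q_j(s)|\le\frac1{m\,j^{3/2}\js^2},\qquad |sq_j'(s)|\le\frac1{j^{1/2}\js}.
\end{equation}
To $q\in\cK$ we associate $E:=\sum_{j\ge1}q_j$, and then $\rho,w,H,\Phi$ by \eqref{quad} and \eqref{H}.

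\begin{theorem}\label{thm3}
There is $C_*=C_*(\mu)\ge16$ such that, for every $m>C_*$, the function $w$ associated with some $q\in\frac{C_*}m\cK\subset\cK$ solves \eqref{main}.
\end{theorem}

\subsection{Proof of Theorem \ref{thm3}}
For $q\in\cK$ and $n\in m\Z\setminus\{0\}$ define the modes
\begin{equation}\label{A}
A_n(s):=\nu\int_0^{\pm\infty}G_n(s,y)\dd y,\qquad G_n(s,y):=\e^{-\nu y-n\Phi(s,y)}.
\end{equation}
Here $\pm$ is the sign of $n$, and $\int_0^{-\infty}=-\int_{-\infty}^0$. Set
\[
(\cT q)_j:=A_{mj}+A_{-mj},\qquad j\ge1.
\]
In Section \ref{secK} we check that $\cT$ is well defined and continuous, and that $\cK$ is compact. The next two propositions are proved in Section \ref{secT}.

\begin{proposition}[Invariance]\label{inv}
There is $C_*=C_*(\mu)\ge16$ such that $\cT\cK\subset\frac{C_*}m\cK$.
\end{proposition}

\begin{proposition}[Summation]\label{sum}
For $q\in\cK$ and $s>0$, the principal value in \eqref{main} exists, and the right side of \eqref{main} equals $1+\sum_{j\ge1}(\cT q)_j(s)$.
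\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
The Schauder-Tychonoff theorem \cite[Theorem 5.28]{Rudin} says that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. For $m>C_*$ it applies to $\cT$ on $\cK$, by Proposition \ref{inv} and Lemma \ref{compact}. We obtain $q=\cT q\in\frac{C_*}m\cK$. By \eqref{local} and Proposition \ref{sum}, both sides of \eqref{main} equal $1+E$.
\end{proof}

\section{Properties of the set $\cK$}\label{secK}

Along with $H=\mu-\ii s(1+E^*)/\rho$ we use its truncations
\[
H_j:=\mu-\ii s\,\frac{1+E_j^*}{\rho},\qquad E_j:=\sum_{k\le j}q_k.
\]
Note that $\rho$ is not truncated.

\begin{lemma}\label{basic}
For $q\in\cK$, the functions $E$ and $H$ belong to $C^{1/2}_{\rm loc}(\R_+)$, and
\begin{gather}
|\rho-1|\le\tfrac12,\qquad \tfrac12\le\im w'\le|w'|\le\tfrac52,\label{b1}\\
|\re H-\mu|\le\tfrac\mu2,\qquad |\re H_j-\mu|\le\tfrac\mu2,\qquad |H|\sim|H_j|\sim\js,\label{b2}\\
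|H-H_j|\lesssim\frac1{m\,j^{1/2}\js},\qquad |H_j-sH_j'|\lesssim j^{1/2}.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{K}, both $|E|$ and $|E_j|$ are at most $3/(m\js^2)\le1/4$. Thus $|\rho-1|\le6/m$, and \eqref{b1} follows from \eqref{quad}. Next,
\[
|\re H-\mu|=\frac{s|\im E|}{\rho}\le\frac{6s}{m\js^2}\le\frac3{2m}\le\frac\mu2,\qquad \frac s2\le|\im H|\le\frac{5s}2.
\]
The same holds for $H_j$, which gives \eqref{b2}. From \eqref{K} and \eqref{sums},
\begin{equation}\label{Ej}
|E-E_j|\le\frac2{m\,j^{1/2}\js^2},\qquad |sE_j'|\le\frac{2j^{1/2}}{\js}.
\end{equation}
This implies \eqref{b3}, because $H_j-sH_j'=\mu+\ii s^2\big((1+E_j^*)/\rho\big)'$ and $s^2|\rho'|\le1$. Finally, on a compact interval of $\R_+$, \eqref{Ej} gives $|E(s_1)-E(s_2)|\le C(j^{-1/2}+j^{1/2}|s_1-s_2|)$ for every $j$. Taking $j=\lceil|s_1-s_2|^{-1}\rceil$ proves the H\"older continuity.
\end{proof}

Let $|n|\ge m$ and $ny\ge0$. By \eqref{H} and \eqref{b2} we have $n\re\Phi(s,y)\ge\mu|n||y|/2$. Since $\mu|n|/4\ge4\mu\ge\nu+2$, it follows that
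\begin{equation}\label{G}
|G_n(s,y)|\le\e^{-(2+\mu|n|/4)|y|}.
\end{equation}
So the integrals \eqref{A} converge, and each $A_n$ is bounded and continuous.

We give $C(\R_+;\C)^{\mathbb N}$ the topology of locally uniform convergence of each component. It is a Fr\'echet space.

\begin{lemma}\label{compact}
The set $\cK$ is convex and compact, it contains $0$, and $\cT$ is continuous on it.
\end{lemma}

\begin{proof}
The second condition in \eqref{K} means that $|q_j(s_2)-q_j(s_1)|\le j^{-1/2}\int_{s_1}^{s_2}\frac{\mathrm ds}{s\js}$ for $s_1<s_2$. Hence $\cK$ is closed and convex, and it contains $0$. It is compact by the Arzel\`a-Ascoli theorem and a diagonal argument.

If a sequence converges in $\cK$, the associated functions $E$ converge in $L^1(\R_+)$, by \eqref{K} and dominated convergence. By \eqref{quad}, the functions $\rho$ and $w$ converge uniformly on bounded sets. Thus $G_n$ converges locally uniformly in $(s,y)$, and by \eqref{G} so does $A_n$ in $s$.
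\end{proof}

\section{Estimates of the modes}\label{secT}

Throughout this section $q\in\cK$ is fixed.

\subsection{The equation for one mode}
For $n\in m\Z\setminus\{0\}$ let
\[
L_nf:=(nH+\nu)f-sf'.
\]

\begin{lemma}\label{ode}
We have $A_n\in C^1(\R_+)$ and $L_nA_n=\nu$. Every bounded, locally Lipschitz $f:\R_+\to\C$ satisfies
\begin{equation}\label{res}
\big\|\js^2f\big\|_{L^\infty}\le\frac4{\mu|n|}\big\|\js^2L_nf\big\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Putting $\sigma=s\e^y$ in \eqref{A} gives
\[
A_n(s)=\nu s^{\nu+n\mu}\e^{-nw(s)}\int_s^{b}\sigma^{-\nu-n\mu-1}\e^{nw(\sigma)}\dd\sigma,
\]
where $b=+\infty$ if $n>0$ and $b=0$ if $n<0$. Differentiating, we find $sA_n'=(nH+\nu)A_n-\nu$.

By \eqref{H}, $\partial_y\big[G_n(s,y)f(s\e^y)\big]=-G_n(s,y)(L_nf)(s\e^y)$. As $f$ is bounded and $G_n$ decays,
\[
f(s)=\int_0^{\pm\infty}G_n(s,y)(L_nf)(s\e^y)\dd y.
\]
Now \eqref{res} follows from \eqref{G} and $\js\le\e^{|y|}\langle s\e^y\rangle$.
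\end{proof}

\subsection{Proof of Proposition \ref{inv}}
Fix $j\ge1$. For $n=\pm mj$ we compare $A_n$ with the locally Lipschitz function
\begin{equation}\label{B}
B_n:=\frac{\nu}{nH_j+2\mu}.
\end{equation}
By \eqref{b2} we have $|nH_j|\ge8\mu$, so
\begin{equation}\label{Bbound}
|B_n|\lesssim\frac1{mj\js},\qquad |B_n+B_{-n}|=\frac{4\mu}{\nu}|B_nB_{-n}|\lesssim\frac1{m^2j^2\js^2}.
\end{equation}
Since $2\mu=\nu+1$, we have the identity
\begin{equation}\label{Bid}
(nH+\nu)B_n-\nu=n(H-H_j)B_n-B_n.
\end{equation}
Therefore $R_n:=A_n-B_n$ satisfies
\[
L_nR_n=(sB_n)'-n(H-H_j)B_n=\frac{B_n^2}{\nu}\big(n(H_j-sH_j')+2\mu\big)-n(H-H_j)B_n.
\]
This explains the constant $2\mu$ in \eqref{B}: it produces $(sB_n)'$, which decays one power of $s$ faster than $sB_n'$. By \eqref{b3} and \eqref{Bbound},
\[
|L_nR_n|\lesssim\frac{mj\cdot j^{1/2}}{m^2j^2\js^2}+\frac{|H-H_j|}{\js}\lesssim\frac1{m\,j^{1/2}\js^2}.
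\]
The function $R_n$ is bounded, so \eqref{res} gives
\begin{equation}\label{R}
|R_n|\lesssim\frac1{m^2j^{3/2}\js^2}.
\end{equation}
Together with \eqref{Bbound}, this yields
\[
|(\cT q)_j|\le|B_{mj}+B_{-mj}|+|R_{mj}|+|R_{-mj}|\lesssim\frac1m\cdot\frac1{m\,j^{3/2}\js^2}.
\]
For the derivative, $L_nA_n=\nu$ and \eqref{Bid} show that
\[
sA_n'=(nH+\nu)R_n+n(H-H_j)B_n-B_n.
\]
Using $|nH+\nu|\lesssim mj\js$, \eqref{R}, \eqref{b3} and \eqref{Bbound}, we conclude that
\[
|s(\cT q)_j'|\le|sA_{mj}'|+|sA_{-mj}'|\lesssim\frac1m\cdot\frac1{j^{1/2}\js}.
\]
These are the two bounds \eqref{K}, each with an extra factor $C_*/m$. \qed

\subsection{Proof of Proposition \ref{sum}}
Fix $s>0$, and let $g(y)$ be the integrand in \eqref{main}. In this proof $C$ may depend on $\mu$, $m$ and $s$. Since $\re\Phi(s,y)$ has the sign of $y$, the geometric series gives, for $y>0$,
\[
g(y)=\e^{-\nu y}+\sum_{j\ge1}G_{mj}(s,y),\qquad g(-y)=-\sum_{j\ge1}G_{-mj}(s,-y).
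\]
By \eqref{G}, both terms of
\[
d_j(y):=G_{mj}(s,y)-G_{-mj}(s,-y)
\]
have modulus at most $\e^{-jy}$. In particular $g$ is integrable away from $0$. For $0<y\le1$, the H\"older continuity of $H$ shows that the two exponents differ by
\[
\Big|2\nu y+mj\int_0^y\big(H(s\e^\tau)-H(s\e^{-\tau})\big)\dd\tau\Big|\le C(y+jy^{3/2}).
\]
Hence $|d_j(y)|\le C(y+jy^{3/2})\e^{-jy}$ for $y\le1$, and this bound is trivial for $y>1$. It follows that $\|d_j\|_{L^1(\R_+)}\le Cj^{-3/2}$, which is summable. Thus $g(y)+g(-y)$ is integrable on $\R_+$, and we may integrate term by term:
\[
\nu\pv\int_\R g\dd y=\nu\int_0^\infty\Big(\e^{-\nu y}+\sum_{j\ge1}d_j(y)\Big)\dd y=1+\sum_{j\ge1}\big(A_{mj}(s)+A_{-mj}(s)\big).
\]
This is the asserted identity. \qed

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

Take $m>m_*:=\lceil C_*\rceil$, and let $w$ be given by Theorem \ref{thm3}. Then \eqref{ansatz} is a self-similar solution of \eqref{BR}--\eqref{data}, and $|E|\lesssim m^{-2}\js^{-2}$. We omit the index $m$ from $r_m,\theta_m,u_m,\omega_m$ and $S_m$.

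\subsection{Shape of the sheet}
At $t=1$, the map $\gamma\mapsto s=\kappa a(\gamma)^{-1/\mu}$ is an increasing diffeomorphism from $(-\infty,0)$ onto $\R_+$. In the parameter $s$, the polar coordinates of $z_m=Z(1,\cdot)$ satisfy
\[
r=\Big(\frac\kappa s\Big)^\mu\rho^{1/2},\qquad \theta=\im w,\qquad s\frac{\mathrm dr}{\mathrm ds}=-r\re H,\qquad \frac{\mathrm d\theta}{\mathrm ds}=\im w'.
\]
By \eqref{b1} and \eqref{b2}, both are strictly monotone $C^1$ bijections of $\R_+$, and the functions
\[
\theta^\mu r=\kappa^\mu\Big(\frac\theta s\Big)^\mu\rho^{1/2},\qquad
\theta^{\mu+1}\frac{\mathrm dr}{\mathrm d\theta}=-\theta^\mu r\,\frac{\theta/s}{\im w'}\,\re H
\]
are bounded. As $s\to+\infty$ we have $sE\to0$ and $\rho\to\rho_\infty$, where $\rho_\infty\ge1/2$ and $\rho_\infty=1+O(m^{-2})$. So $\re H\to\mu$, while $\im w'$ and $\theta/s$ both tend to $1/\rho_\infty$. This gives \eqref{center} with $\widetilde\beta_m=\kappa^\mu\rho_\infty^{1/2-\mu}$, and proves Theorem \ref{thm1}. \qed

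\subsection{The velocity field}
Put $p:=2-1/\mu\in(0,2)$ and $H(0):=\mu$. From \eqref{ansatz} and \eqref{b1},
\begin{equation}\label{Z}
|Z|\sim a,\qquad |\partial_tZ|\lesssim a^{p-1},\qquad a\,\partial_aZ=ZH(s)/\mu.
\end{equation}
In particular $\partial\ln|Z|/\partial\ln a\ge1/2$ by \eqref{b2}. So each branch meets each circle about the origin exactly once, and the $m$ branches are disjoint. By \eqref{label}, uniformly in $t\ge0$,
\begin{equation}\label{density}
|\mathrm d\Gamma|\lesssim|Z|^{p-1}\dd|Z|.
\end{equation}

Thus $\omega(t)$ is a Radon measure carried by $S(t)$. It is weakly continuous in $t$ by dominated convergence, and \eqref{label} gives the stated initial data. By \eqref{pf}, the conjugate velocity $F:=u^*$ satisfies
\begin{equation}\label{F}
2\pi\ii\,xF(t,x)=\int_{-\infty}^0\frac{\mathrm d\Gamma}{1-(Z(t,\Gamma)/x)^m},
\end{equation}
and the integral converges because $m>p$. This formula shows that $u(t,\xi_mx)=\xi_mu(t,x)$ and $u(t,x)=t^{\mu-1}u(1,t^{-\mu}x)$.

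On any disc, $F(t)$ is the convolution of $1/(2\pi\ii x)$ with the restriction of $\omega(t)$ to a larger disc centered at $0$, plus a holomorphic function. Hence $F(t)\in L^1_{\rm loc}$ and
\begin{equation}\label{dbar}
\db F=\frac{\omega}{2\ii},\qquad\text{that is,}\qquad \operatorname{div}u=0,\quad\operatorname{curl}u=\omega.
\end{equation}

\begin{lemma}\label{L2}
We have $u\in C([0,+\infty);L^2_{\rm loc})$, and consequently $\omega\in C([0,+\infty);H^{-1}_{\rm loc})$.
\end{lemma}

\begin{proof}
On the circle $x=R\e^{\ii\phi}$, the function \eqref{F} has Fourier series $\sum_{j\in\Z}c_j(t,R)\e^{-\ii mj\phi}$, where
\[
c_j=\int_{|Z|<R}\Big(\frac ZR\Big)^{mj}\dd\Gamma\quad(j\ge0),\qquad
c_j=-\int_{|Z|>R}\Big(\frac ZR\Big)^{mj}\dd\Gamma\quad(j<0).
\]
Fubini's theorem applies here because $\int_0^{2\pi}|1-(Z/x)^m|^{-1}\dd\phi$ has only a logarithmic singularity at $|Z|=R$. By \eqref{density}, $|c_j(t,R)|\lesssim R^p/(1+|j|)$. Parseval's identity now gives
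\[
\int_{|x|<R_0}|u(t)|^2\dd x=\frac1{2\pi}\int_0^{R_0}\sum_{j\in\Z}|c_j(t,R)|^2\,\frac{\mathrm dR}R\lesssim R_0^{2p}.
\]
Each $c_j(\cdot,R)$ is continuous on $[0,+\infty)$ by dominated convergence, since $|Z|\sim a$ and $|Z(t,\Gamma)|=R$ holds for only one $\Gamma$. Applying Parseval's identity to $u(t)-u(t')$, and dominated convergence in $(j,R)$, we get the continuity of $u$.
\end{proof}

\subsection{Weak solutions of the Euler equations}
Only \eqref{weak} remains to be proved. Away from the origin this is the classical passage from the Birkhoff-Rott equation to the Euler equations (see \cite{MP,LNS}), whose proof we include. For $t>0$, define the sheet velocity $U$ on $S(t)$ by $U(t,\xi_m^kZ):=\xi_m^k\partial_tZ$.

\begin{lemma}\label{flux}
If $t>0$ and $\eta\in C_c^\infty(\R^2;\R)$ satisfies $\nabla\eta(0)=0$, then
\[
\int_{\R^2}(u\otimes u):\nabla\nabla^\perp\eta\dd x=-\int_{\R^2}U\cdot\nabla\eta\dd\omega.
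\]
\end{lemma}

\begin{proof}
We use Plemelj's theorem \cite[Chapter 2]{Mus}: the Cauchy integral of a H\"older density on a simple compact $C^1$ arc extends continuously, from each side, to the interior points of the arc, and the mean of its two boundary values is the principal value.

By \eqref{Z} and Lemma \ref{basic}, $\partial_\Gamma Z$ is nonzero and locally H\"older. So near any point of $S(t)$, $F$ is such a Cauchy integral plus a holomorphic function. By \eqref{BR} and symmetry, its left and right boundary values satisfy $F_++F_-=2U^*$. Green's formula on the two sides gives $\db(F^l)=\frac\ii2(F_+^l-F_-^l)\dd z|_{S(t)}$ on $\R^2\setminus\{0\}$, for $l=1,2$. Comparing the two cases and using \eqref{dbar}, we obtain
\begin{equation}\label{square}
\db(F^2)=(F_++F_-)\,\db F=-\ii\,U^*\omega\qquad\text{on }\R^2\setminus\{0\}.
\end{equation}

Let $\chi$ be smooth, equal to $0$ near the origin and to $1$ for $|x|\ge1$. We test \eqref{square} with $\psi_\delta:=\chi(x/\delta)\,\db\eta$. Because $\nabla\eta(0)=0$, we have $|\psi_\delta|\le C|x|$ and $|\db\psi_\delta|\le C$ uniformly in $\delta$. Also $F^2\in L^1_{\rm loc}$ by Lemma \ref{L2}, and $|x||U|\lesssim|x|^p$ by \eqref{Z}. Dominated convergence as $\delta\to0$ therefore gives
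\[
\int F^2\,\db^2\eta\dd x=\ii\int U^*\,\db\eta\dd\omega.
\]
To conclude, take imaginary parts and use the pointwise identities
\[
(u\otimes u):\nabla\nabla^\perp\eta=-2\im\big(F^2\db^2\eta\big),\qquad U\cdot\nabla\eta=2\re\big(U^*\db\eta\big).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
Every test field in \eqref{weak} has the form $\varphi=\nabla^\perp\eta$ with $\eta\in C_c^\infty([0,+\infty)\times\R^2)$. Since $u(t,\xi_mx)=\xi_mu(t,x)$, the left side of \eqref{weak} does not change when $\eta(t,x)$ is replaced by $\eta(t,\xi_mx)$. After averaging over these rotations we may assume $\eta(t,\xi_mx)=\eta(t,x)$. This forces $\nabla\eta(t,0)=0$.

By \eqref{dbar} and Lemma \ref{flux}, the left side of \eqref{weak} is then
\[
-\int_0^\infty\!\!\int_{-\infty}^0\big(\partial_t\eta(t,Z)+\partial_tZ\cdot\nabla\eta(t,Z)\big)\dd\Gamma\dd t-\int_{-\infty}^0\eta\big(0,Z(0,\Gamma)\big)\dd\Gamma.
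\]
The first integrand is $\frac{\mathrm d}{\mathrm dt}\,\eta(t,Z(t,\Gamma))$. By \eqref{Z} and $|\nabla\eta(t,x)|\le C|x|$, it is bounded and vanishes outside a bounded set of $(t,\Gamma)$. Integrating first in $t$, we see that the two terms cancel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Birkhoff} G. Birkhoff, Helmholtz and Taylor instability. \emph{Proc. Sympos. Appl. Math.}, \textbf{13} (1962), 55--76.

\bibitem{Choi1} H. Choi, Asymmetric self-similar spiral solutions of 2-D incompressible Euler equations. arXiv:2507.05059.

\bibitem{Choi2} H. Choi, Self-similar solutions of the two-dimensional incompressible Euler equation from large initial data. arXiv:2607.19700.

\bibitem{CKO} T. Cie\'slak, P. Kokocki and W. S. O\.za\'nski, Well-posedness of logarithmic spiral vortex sheets. arXiv:2110.07543.

\bibitem{Delort} J.-M. Delort, Existence de nappes de tourbillon en dimension deux. \emph{J. Amer. Math. Soc.}, \textbf{4} (1991), 553--586.

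\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, Symmetries and critical phenomena in fluids. \emph{Comm. Pure Appl. Math.}, \textbf{73} (2020), 257--316.

\bibitem{E0} V. Elling, Existence of algebraic vortex spirals and ill-posedness of inviscid flow. Lecture slides, SISSA, Trieste, June 2011.

\bibitem{E1} V. Elling, Algebraic spiral solutions of 2d incompressible Euler. \emph{J. Differential Equations}, \textbf{255} (2013), 3749--3787.

\bibitem{E2} V. Elling, Self-similar 2d Euler solutions with mixed-sign vorticity. \emph{Comm. Math. Phys.}, \textbf{348} (2016), 27--68.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, Self-similar solutions of the 2D incompressible Euler equations via a Lagrangian construction. arXiv:2610.25783.

\bibitem{Kaden} H. Kaden, Aufwicklung einer unstabilen Unstetigkeitsfl\"ache. \emph{Ing.-Arch.}, \textbf{2} (1931), 140--168.

\bibitem{LNS} M. C. Lopes Filho, H. J. Nussenzveig Lopes and S. Schochet, A criterion for the equivalence of the Birkhoff-Rott and Euler descriptions of vortex sheet evolution. \emph{Trans. Amer. Math. Soc.}, \textbf{359} (2007), 4125--4142.

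\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}. Springer, 1994.

\bibitem{Mus} N. I. Muskhelishvili, \emph{Singular Integral Equations}. Noordhoff, 1953.

\bibitem{Pullin} D. I. Pullin, The large-scale structure of unsteady self-similar rolled-up vortex sheets. \emph{J. Fluid Mech.}, \textbf{88} (1978), 401--430.

\bibitem{Rott} N. Rott, Diffraction of a weak shock with vortex generation. \emph{J. Fluid Mech.}, \textbf{1} (1956), 111--128.

\bibitem{Rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed. McGraw-Hill, 1991.

\bibitem{SWZ1} F. Shao, D. Wei and Z. Zhang, Self-similar algebraic spiral solution of 2-D incompressible Euler equations. \emph{Ann. PDE}, \textbf{11} (2025), Paper No. 13.

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, Self-similar algebraic spiral vortex sheets of 2-D incompressible Euler equations. \emph{Ann. PDE}, \textbf{12} (2026), Paper No. 10. Numbering refers to arXiv:2505.03309.

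\end{thebibliography}

\end{document}
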